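\documentclass[aps,prx,reprint,onecolumn,tightenlines,11pt,notitlepage,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prob}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Peak state transfer in shallow trees without resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
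Osborne and Houck proved that a tree of diameter at most four has Laplacian peak state transfer exactly when it is a star or belongs to a two-parameter family of balanced trees.
We give a short, self-contained proof of this classification.
In place of their analysis of the poles of recursively defined Weyl functions, we use a test vector $f$ that records how far each branch is from the average size.
The identity $\|Lf\|^2=\langle f,Lf\rangle$ forces $f$ to vanish, and the problem reduces to a $3\times3$ matrix.
The same identity shortens the proof of their exponential lower bound for Laplacian perfect state transfer.
We also give brief proofs of their bounds on the number of edges needed for peak state transfer at distance $d$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A quantum wire should carry a state from one qubit to another under a fixed Hamiltonian, with no control beyond the choice of a readout time.
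In a network of qubits with uniform Heisenberg couplings, a single excitation evolves by $\ee^{\ii tL}$, where $L$ is the Laplacian of the coupling graph \cite{bose}.
Trees connect the qubits with the fewest couplings, but a tree on three or more vertices never has perfect state transfer, meaning $|(\ee^{\ii tL})_{u,v}|=1$ with $u\neq v$ \cite{nolap}.

Coutinho, Guo, and Schmeits \cite{pkst} introduced a weaker requirement.
If $L=\sum_\theta\theta E_\theta$ is the spectral decomposition, then $|(\ee^{\ii tL})_{u,v}|$ never exceeds $\sum_\theta|(E_\theta)_{u,v}|$, and peak state transfer means that this bound is attained.
They found Laplacian peak state transfer in stars and in one other tree, on ten vertices, which led to the following question.

\begin{prob}[of Coutinho, Guo, and Schmeits \cite{pkst}]
Apart from the stars, do infinitely many trees have Laplacian peak state transfer?
\end{prob}

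Osborne and Houck \cite{oh} answered yes, by finding all examples of diameter at most four.
Besides the stars, these are the trees in which a root has $\alpha\beta+\beta-\alpha$ children, each carrying $\alpha\beta$ leaves, where $\alpha\geq1$ and $\beta\geq2$ are integers of opposite parity.
Their proof, the only one we know of, develops a recurrence for grounded Weyl functions and a product formula for the resolvent of a tree.
It excludes unbalanced trees by finding a zero between two poles, excludes transfer away from the root by constructing the idempotents of two irrational eigenvalues, and settles the remaining case by taking residues.

We give a simpler proof of this classification, stated below as Theorem~\ref{theorem:main}.
From \cite{oh} we keep the order of the three cases and the idea that an eigenvalue in $(0,1)$ obstructs transfer.
However, we never have to locate such an eigenvalue.
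Both exclusions follow from one identity for vectors that are constant on the branches at a vertex (Lemma~\ref{lemma:cut}), and the remaining case comes down to two linear equations.
The argument uses no rational functions, and it also recovers the transferring pairs and their amplitudes.
Sections~\ref{sec:prelim} and~\ref{sec:trees} contain the entire proof.

The other subject of \cite{oh} is the size of a graph with transfer at distance $d$.
Section~\ref{sec:distance}, which is not needed for the classification, gives shorter versions of those arguments.
The main saving is in the exponential bound for perfect state transfer, where Lemma~\ref{lemma:cut} applies again.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, and connected, with $n$ vertices and $m$ edges.
Let $M=\sum_\theta\theta E_\theta$ be the spectral decomposition of the adjacency matrix $A$ or the Laplacian $L$, and set $E_\theta=0$ when $\theta$ is not an eigenvalue.
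Unless we say otherwise, $M=L$.
The mutual eigenvalue support of distinct vertices $u$ and $v$ is
\[
  \ev(u,v)=\{\theta:(E_\theta)_{u,v}\neq0\}.
\]
There is peak state transfer between $u$ and $v$ at time $t$ if
\[
  \Bigl|\sum_\theta \ee^{\ii t\theta}(E_\theta)_{u,v}\Bigr|=\sum_\theta|(E_\theta)_{u,v}|,
\]
and the common value is called the amplitude.
The eigenvalues of $L$ are nonnegative, and every entry of $E_0$ is $1/n$.
Equality in the triangle inequality requires every nonzero term to have the same argument as the term $\theta=0$.
Hence Laplacian peak state transfer at time $t$ is equivalent to
\begin{equation}\label{eqn:phase}
  \ee^{\ii t\theta}=\sgn\,(E_\theta)_{u,v}\qquad\text{for all }\theta\in\ev(u,v).
\end{equation}

We need only the following part of \cite[Corollary 5.4]{pkst}, and we include the standard proof.

\begin{lemma}[of Coutinho, Guo, and Schmeits \cite{pkst}]\label{lemma:integer}
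If there is Laplacian peak state transfer between $u$ and $v$, then every $\theta\in\ev(u,v)$ is an integer, and $\theta$ is even if $(E_\theta)_{u,v}>0$.
\end{lemma}
\begin{proof}
Since $\sum_\theta(E_\theta)_{u,v}=0$, some $\eta$ has $(E_\eta)_{u,v}<0$, so $t\neq0$ in (\ref{eqn:phase}).
Thus any two nonzero elements of $\ev(u,v)$ have a positive rational ratio.
A Galois automorphism $\sigma$ sends $E_\theta$ entrywise to $E_{\sigma(\theta)}$, so $\ev(u,v)$ is closed under algebraic conjugation.
The sum of the conjugates of a nonzero $\theta\in\ev(u,v)$ is therefore both a rational number and a positive rational multiple of $\theta$.
So the algebraic integer $\theta$ is rational, and hence an integer.
Finally, if $(E_\theta)_{u,v}>0$, then $1=(\ee^{\ii t\theta})^\eta=(\ee^{\ii t\eta})^\theta=(-1)^\theta$.
\end{proof}

\subsection{Vectors that are constant on branches}

The next lemma is our main tool.
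It is a version, for a single vector, of Fiedler's theorem that a graph with a cut vertex has algebraic connectivity at most one \cite{fiedler}, together with the case of equality \cite{kmns}.
A related Rayleigh quotient appears in \cite{oh}, in the proof of the exponential bound.

\begin{lemma}\label{lemma:cut}
Let $z$ be a vertex of a graph $G$.
Let $f$ be a real vector that is constant on each component of $G-z$, with $f(z)=0$ and $\sum_{w\sim z}f(w)=0$.
If $E_\theta f=0$ for all $\theta\in(0,1)$, then $f$ vanishes at every vertex not adjacent to $z$.
\end{lemma}
\begin{proof}
From $(Lf)(w)=\sum_{w'\sim w}(f(w)-f(w'))$ we get
\begin{equation}\label{eqn:Lf}
  Lf=\sum_{w\sim z}f(w)\,e_w .
\end{equation}
Hence $\|Lf\|^2=\langle f,Lf\rangle$, that is,
\[
  \sum_\theta\theta(\theta-1)\,\|E_\theta f\|^2=0 .
\]
By hypothesis no term is negative, so $f=E_0f+E_1f$.
Then $f-Lf=E_0f$ is constant, and it vanishes at $z$.
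Thus $f=Lf$, and (\ref{eqn:Lf}) gives the claim.
\end{proof}

\section{Laplacian peak state transfer in shallow trees}\label{sec:trees}

\begin{definition}
A tree $T$ is shallow if it has at least three vertices and diameter at most four.
Fix a centre $z$ of $T$, called the root.
It has $N\geq2$ neighbors $v_1,\dots,v_N$, its children.
Each $v_i$ has $b_i\geq0$ further neighbors, which are leaves and are called grandchildren.
The branch $B_i$ consists of $v_i$ and these $b_i$ leaves.
If every $b_i$ equals $b$, we call $T$ balanced and write $T=T(N,b)$.
In particular, $T(N,0)$ is a star.
\end{definition}

\subsection{Reduction to the root of a balanced tree}

Given an eigenvalue $\theta$, represent each vertex $w$ by the vector $x_w=E_\theta e_w$.
Then $(E_\theta)_{u,v}=\langle x_u,x_v\rangle$, and $E_\theta L=\theta E_\theta$ reads
\begin{equation}\label{eqn:eigen}
  (\deg w-\theta)\,x_w=\sum_{w'\sim w}x_{w'} .
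\end{equation}

\begin{lemma}\label{lemma:vanish}
Suppose a shallow tree has Laplacian peak state transfer between some pair of vertices, and let $\theta\in(0,1)$ be an eigenvalue.
Then $x_w$ is a nonzero scalar times $x_{v_i}$ for every $w\in B_i$, and
\[
  x_z=0,\qquad \sum_i x_{v_i}=0,\qquad \sum_i b_i\,x_{v_i}=0 .
\]
\end{lemma}
\begin{proof}
At a grandchild $w\in B_i$, equation (\ref{eqn:eigen}) says $x_w=x_{v_i}/(1-\theta)$, which is the first claim.
At $v_i$ it then shows that $x_z$ is a multiple of $x_{v_i}$.
If $x_z\neq0$, every $x_w$ is therefore a nonzero multiple of $x_z$, so $E_\theta$ has no zero entry.
This contradicts Lemma~\ref{lemma:integer}, and hence $x_z=0$.
Now (\ref{eqn:eigen}) at $z$ gives $\sum_ix_{v_i}=0$, and so
$0=E_\theta\mathbf 1=\sum_wx_w=(1-\theta)^{-1}\sum_ib_ix_{v_i}$.
\end{proof}

The two sums in Lemma~\ref{lemma:vanish} tell us which test vector to use.

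\begin{proposition}\label{proposition:balance}
A shallow tree with Laplacian peak state transfer is balanced.
\end{proposition}
\begin{proof}
Let $\bar b$ be the average of the $b_i$, and let $f$ equal $b_i-\bar b$ on $B_i$ and $0$ at $z$.
For every eigenvalue $\theta\in(0,1)$, equation (\ref{eqn:Lf}) and Lemma~\ref{lemma:vanish} give
\[
  \theta E_\theta f=E_\theta Lf=\sum_i(b_i-\bar b)\,x_{v_i}=0 .
\]
By Lemma~\ref{lemma:cut}, $f$ vanishes at every grandchild.
So each $b_i$ is either $0$ or $\bar b$, and since their average is $\bar b$, they all equal $\bar b$.
\end{proof}

\begin{proposition}\label{proposition:root}
If $b\geq1$ and $T(N,b)$ has Laplacian peak state transfer between $u$ and $v$, then one of $u$ and $v$ is the root.
\end{proposition}
\begin{proof}
The vector equal to $1$ on $B_1$, $-1$ on $B_2$, and $0$ elsewhere is nonzero at a grandchild.
By Lemma~\ref{lemma:cut}, there is an eigenvalue $\theta\in(0,1)$.
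Automorphisms permute the branches arbitrarily, so $\langle x_{v_i},x_{v_j}\rangle$ takes one value $p$ for $i=j$ and one value $q$ for $i\neq j$.
We now use Lemma~\ref{lemma:vanish}.
If $p=0$, then every $x_w$ vanishes, which is impossible because $E_\theta\neq0$.
Also $p+(N-1)q=\langle x_{v_1},\sum_ix_{v_i}\rangle=0$, so $q\neq0$.
If neither $u$ nor $v$ is the root, then $(E_\theta)_{u,v}$ is a nonzero multiple of $p$ or $q$, contradicting Lemma~\ref{lemma:integer}.
\end{proof}

\subsection{The classification}

It remains to decide when the root of a balanced tree has peak state transfer.

\begin{proposition}\label{proposition:parity}
Let $N\geq2$ and $b\geq1$, and let $\alpha,\beta$ be the positive real numbers with $\alpha\beta=b$ and $\beta-\alpha=N-b$.
Then $\beta>1$, and $T(N,b)$ has Laplacian peak state transfer from the root
\begin{enumerate}
\item[\textup{(i)}] to a child if and only if $\alpha$ is an odd integer and $\beta$ is an even integer;
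\item[\textup{(ii)}] to a grandchild if and only if $\alpha$ is an even integer and $\beta$ is an odd integer.
\end{enumerate}
The transfer occurs at $t=\pi$, with amplitude $\frac{2\beta(\alpha+1)}{(\alpha+\beta)(\alpha\beta+\beta+1)}$ in case \textup{(i)} and $\frac{2}{(\alpha+\beta)(\alpha\beta-\alpha+1)}$ in case \textup{(ii)}.
\end{proposition}
\begin{proof}
We have $\beta>1$ because $(\alpha+1)(\beta-1)=N-1$.
The vectors that are constant on the children and constant on the grandchildren form an $L$-invariant space containing $e_z$.
On the values at the root, a child, and a grandchild, $L$ acts by
\[
  \begin{pmatrix} N&-N&0\\ -1&b+1&-b\\ 0&-1&1\end{pmatrix}.
\]
The characteristic polynomial is $x\,(x^2-(N+b+2)x+n)$, where $n=1+N+Nb$.
Its nonzero roots are
\[
  \mu=b+1-\alpha=\alpha(\beta-1)+1,\qquad \nu=b+1+\beta=\beta(\alpha+1)+1,
\]
since these have sum $N+b+2$ and product $n$.
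Thus $1<\mu<\nu$, and $E_\theta e_z=0$ unless $\theta\in\{0,\mu,\nu\}$.

Let $w\neq z$, and put $\delta=1$ if $w$ is a child and $\delta=0$ if it is a grandchild.
We know that $(E_0)_{z,w}=1/(\mu\nu)$, so the equations $\sum_\theta(E_\theta)_{z,w}=0$ and $\sum_\theta\theta(E_\theta)_{z,w}=-\delta$ give
\[
  (E_\mu)_{z,w}=\frac{\delta-1/\mu}{\alpha+\beta},\qquad
  (E_\nu)_{z,w}=\frac{1/\nu-\delta}{\alpha+\beta}.
\]
The signs at $(\mu,\nu)$ are $(+,-)$ for a child and $(-,+)$ for a grandchild.

Suppose there is peak state transfer between $z$ and $w$.
By Lemma~\ref{lemma:integer}, $\mu$ and $\nu$ are integers, and hence so are $\alpha$ and $\beta$.
By the same lemma, $\mu$ is even if $w$ is a child, which means that $\alpha$ is odd and $\beta$ is even.
Likewise $\nu$ is even if $w$ is a grandchild, which means that $\alpha$ is even and $\beta$ is odd.
Conversely, under the stated parities, the one of $\mu,\nu$ with positive sign is even and the other is odd, so (\ref{eqn:phase}) holds at $t=\pi$.
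The three entries $(E_\theta)_{z,w}$ sum to zero, so the amplitude is twice the absolute value of the negative one.
\end{proof}

These three propositions give the classification.

\begin{theorem}[of Osborne and Houck {\cite[Theorem 3.7]{oh}}]\label{theorem:main}
A tree with at least three vertices and diameter at most four has Laplacian peak state transfer between some pair of vertices if and only if it is a star or is $T(\alpha\beta+\beta-\alpha,\alpha\beta)$ for integers $\alpha\geq1$ and $\beta\geq2$ of opposite parity.
\end{theorem}
\begin{proof}
In a star, $e_z-\mathbf 1/n$ is an eigenvector with eigenvalue $n$.
So for a leaf $w$ the only nonzero entries are $(E_0)_{z,w}=1/n$ and $(E_n)_{z,w}=-1/n$, and (\ref{eqn:phase}) holds at $t=\pi/n$.

Any other shallow tree with peak state transfer is $T(N,b)$ with $b\geq1$, by Proposition~\ref{proposition:balance}.
The transfer involves the root by Proposition~\ref{proposition:root}, so $N$ and $b$ have the stated form by Proposition~\ref{proposition:parity}.
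Conversely, integers $\alpha\geq1$ and $\beta\geq2$ of opposite parity give $b=\alpha\beta\geq1$ and $N=\alpha\beta+\beta-\alpha\geq2$, and Proposition~\ref{proposition:parity} provides the transfer.
\end{proof}

\begin{remark}
The choice $(\alpha,\beta)=(1,2)$ gives the ten-vertex tree $T(3,2)$ of \cite{pkst}.
Here $\mu=2$ and $\nu=5$, and the amplitude from the root to a child is $8/15$.
\end{remark}

\section{Transfer at large distance}\label{sec:distance}

The three theorems of this section are also from \cite{oh}, and we follow the strategy used there.
They share a standard lemma, which is \cite[Lemmas 4.1 and 4.7]{oh} without the reference to partitions; compare \cite{kay}.

\begin{lemma}\label{lemma:support}
Let $u$ and $v$ be at distance $d\geq1$, and let $M$ be $A$ or $L$.
Then $|\ev(u,v)|\geq d+1$.
If $M=L$ and $\ev(u,v)\subseteq\{0=\theta_0<\dots<\theta_d\}$, then
\begin{equation}\label{eqn:entries}
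  (E_{\theta_r})_{u,v}=\frac{q_0(0)}{n\,q_r(\theta_r)},\qquad\text{where } q_r(x)=\prod_{j\neq r}(x-\theta_j).
\end{equation}
In particular, $(E_{\theta_r})_{u,v}$ has sign $(-1)^r$.
\end{lemma}
\begin{proof}
Every monic polynomial $p$ of degree $d$ satisfies $\sum_\theta p(\theta)(E_\theta)_{u,v}=p(M)_{u,v}=(M^d)_{u,v}\neq0$.
Hence no such $p$ vanishes on all of $\ev(u,v)$.
Taking $p=q_r$ shows that $q_r(\theta_r)(E_{\theta_r})_{u,v}$ does not depend on $r$, and at $r=0$ it equals $q_0(0)/n$.
\end{proof}

\subsection{Lower bounds on the number of edges}

The trace method below goes back to Coutinho \cite{size}.
Our only change to the argument in \cite{oh} is that a variance estimate replaces the case analysis for $A$.

\begin{theorem}\label{theorem:edges}
Peak state transfer at distance $d$ requires $m\geq d(d+1)(d+2)/24$ for $A$, and $m\geq d(d+1)/4$ for $L$.
For the Laplacian of a tree, it requires $m+1\geq d!$.
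\end{theorem}
\begin{proof}
For $A$, we use \cite[Theorem 5.3(i)]{pkst}: under peak state transfer there are integers $a$ and $D\geq1$ such that each element of $\ev(u,v)$ is $\frac12(a+c\sqrt D)$ for some integer $c\equiv a \pmod 2$.
With Lemma~\ref{lemma:support}, this gives eigenvalues $\theta_0<\dots<\theta_d$ whose gaps are at least one, so
\[
  2m=\Tr A^2\geq\sum_r\theta_r^2\geq\frac1{d+1}\sum_{r<s}(\theta_s-\theta_r)^2\geq\frac1{d+1}\sum_{r<s}(s-r)^2=\frac{d(d+1)(d+2)}{12}.
\]
For $L$, Lemmas~\ref{lemma:integer} and~\ref{lemma:support} give $d$ distinct positive integer eigenvalues, whose sum is at most $\Tr L=2m$.
In a tree, the product of all nonzero eigenvalues is $n$, by the matrix-tree theorem.
The product of our $d$ integers therefore divides $n$, because the quotient is a rational algebraic integer.
Hence $d!\leq n=m+1$.
\end{proof}

\subsection{The exponential bound for perfect state transfer}

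Let $V_i$ be the set of vertices at distance $i$ from $u$, for $0\leq i\leq\rho$, where $\rho$ is the eccentricity of $u$.
This partition is almost equitable if the numbers of neighbors that a vertex of $V_i$ has in $V_{i-1}$ and in $V_{i+1}$ depend only on $i$.
The last paragraph of the next proof is a short derivation of Kay's parity lemma \cite[Lemma 4]{kay}, and the use of $2^k/k!$ there is his.

\begin{theorem}\label{theorem:exponential}
Suppose the distance partition about $u$ is almost equitable and there is Laplacian perfect state transfer from $u$ to a vertex $v$ at distance $d>1$.
Then $2^{\lfloor d/2\rfloor+1}$ divides $n$, so $m+1\geq n\geq2^{\lfloor d/2\rfloor+1}$.
\end{theorem}
\begin{proof}
For some $t>0$ we have $\ee^{\ii tL}e_u=\gamma e_v$, and summing the entries gives $\gamma=1$.
Hence the real number $(E_\theta)_{u,v}$ equals $\ee^{\ii t\theta}\|E_\theta e_u\|^2$.
So (\ref{eqn:phase}) holds, and $\ev(u,v)=\{\theta:E_\theta e_u\neq0\}$.
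The space $K$ of vectors that are constant on each $V_i$ is $L$-invariant, with basis $e_u,Le_u,\dots,L^\rho e_u$.
Therefore $\ev(u,v)$ is the spectrum of $L$ on $K$ and has $\rho+1$ elements, which are integers by Lemma~\ref{lemma:integer}.
Also $e_v\in K$, so $V_d=\{v\}$.

Suppose $\rho>d$.
The neighbors of $v$ are then exactly $V_{d-1}\cup V_{d+1}$.
Let $f\in K$ equal $|V_{d+1}|$ on the classes before $V_d$, $0$ at $v$, and $-|V_{d-1}|$ on the classes after $V_d$.
Lemma~\ref{lemma:cut} with $z=v$ gives $f(u)=0$, which is false.
Thus $\rho=d$, and we may write $\ev(u,v)=\{0=\theta_0<\dots<\theta_d\}$.

By (\ref{eqn:phase}) and Lemma~\ref{lemma:support}, the numbers $\lambda_r=t\theta_r/\pi$ are integers with $\lambda_r\equiv r\pmod2$.
The right side of (\ref{eqn:entries}) is unchanged by rescaling the eigenvalues, so $(\ee^{\ii tL})_{u,v}=1$ becomes
\[
  n=(-1)^d\,\lambda_1\cdots\lambda_d\;\Delta[(-1)^x],\qquad\text{where }
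  \Delta[h]=\sum_{r=0}^d\frac{h(\lambda_r)}{\prod_{j\neq r}(\lambda_r-\lambda_j)} .
\]
Exactly $\lfloor d/2\rfloor$ of $\lambda_1,\dots,\lambda_d$ are even, so it remains to show that $\Delta[(-1)^x]$ has positive $2$-adic valuation.

For $h\in\Z[x]$, Lagrange interpolation shows that $\Delta[h]$ is the coefficient of $x^d$ in the remainder of $h$ modulo $\prod_r(x-\lambda_r)$.
Hence $\Delta[h]\in\Z$ and $\Delta[1]=0$.
At each $x=\lambda_r$, the binomial theorem gives
\[
  (-1)^x=1+\sum_{k=1}^{\lambda_d}\frac{(-2)^k}{k!}\,x(x-1)\cdots(x-k+1).
\]
Each coefficient $(-2)^k/k!$ has positive $2$-adic valuation, because $2^k$ does not divide $k!$.
Applying $\Delta$ completes the proof.
\end{proof}

\subsection{Graphs of polynomial size}

Let $y_i=\frac12(i+1)(2d+2-i)$.
The graph $P_d$ of \cite{oh} consists of independent sets $V_0,\dots,V_d$ with $|V_i|=y_i$, together with all edges between consecutive sets.
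It has $\sum_{i<d}y_iy_{i+1}=\Theta(d^5)$ edges.
As in \cite{oh}, we find its spectrum by triangularizing on polynomials.
Taking the class size as the variable avoids their extension to a path of twice the length.
We do not rederive their closed formula for the amplitude.

\begin{theorem}\label{theorem:family}
For $d\geq1$, the graph $P_d$ has Laplacian peak state transfer at $t=\pi$ between any $u\in V_0$ and any $v\in V_d$.
\end{theorem}
\begin{proof}
Let $K$ be the space of vectors that are constant on each $V_i$, and let $y\in K$ take the value $y_i$ on $V_i$.
Since $y_0<\dots<y_d$, the entrywise powers $1,y,\dots,y^d$ form a basis of $K$.
Put $s=d-i$, so that $y_{i+1}=y_i+s$ and $y_{i-1}=y_i-s-1$.
The formula for $y_i$ gives $y_{-1}=0$ and $y_{d+1}=y_d$, so on every $V_i$, including the two ends,
\[
  Ly^k=y_{i+1}(y^k-y_{i+1}^k)+y_{i-1}(y^k-y_{i-1}^k)
  =-y^k-\sum_{j=1}^{k+1}\binom{k+1}{j}\sigma_j\,y^{k+1-j},
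\]
where $\sigma_j=s^j+(-1-s)^j$.
The numbers $s$ and $-1-s$ have sum $-1$ and product $2(y-y_d)$.
So $\sigma_j$ is a polynomial in $y$ of degree at most $j/2$, with $\sigma_1=-1$ and $\sigma_2=1-4(y-y_d)$.
It follows that $Ly^k=k(2k+3)y^k$ plus lower powers of $y$, and the eigenvalues on $K$ are $\theta_k=k(2k+3)$ for $0\leq k\leq d$.

The vector $e_u$ differs from an element of $K$ by a vector supported on $V_0$ with sum zero, and that vector is an eigenvector vanishing at $v$.
Hence $\ev(u,v)\subseteq\{\theta_0,\dots,\theta_d\}$.
By Lemma~\ref{lemma:support}, $(E_{\theta_k})_{u,v}$ has sign $(-1)^k=\ee^{\ii\pi\theta_k}$, which is (\ref{eqn:phase}).
\end{proof}

\section{Conclusion}

The classification of shallow trees with Laplacian peak state transfer follows from the eigenvalue equation, the identity $\|Lf\|^2=\langle f,Lf\rangle$ for suitable vectors that are constant on branches, and a $3\times3$ matrix.
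The same identity shows that, for an almost equitable distance partition, perfect state transfer at distance greater than one must end in the last class.

Lemma~\ref{lemma:cut} holds at any cut vertex of any graph, whereas Lemma~\ref{lemma:vanish} depends on the branches being stars.
The unbalanced trees of diameter six in \cite{oh} show that Proposition~\ref{proposition:balance} does not extend to deeper trees.
It would be interesting to know what weaker form of balance Lemma~\ref{lemma:cut} imposes on them.

\end{document}
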